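# The pole at zero of subalgebra zeta functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the behaviour at $s=0$ of zeta functions counting subalgebras of finite index in terms of subalgebras that admit no first-order deformation. For every Lie algebra over a $p$-adic ring, the number of subalgebras of index $q^n$ converges $p$-adically, and the limit is a sum over perfect ideals. As a consequence, the local subalgebra zeta functions of every Lie ring have a simple pole at zero for almost all primes. The same method produces a non-associative ring of rank 4 whose topological subalgebra zeta function is regular at zero. This disproves Rossmann's Conjecture II.

*2020 Mathematics Subject Classification.* 11M41, 17A99, 17B05, 20E07.

## 1 Introduction

**Subalgebra zeta functions.** Let $K$ be a $p$-adic field with valuation ring $\mathfrak O$ and residue field size $q$. Let $\mathcal A$ be a not necessarily associative $\mathfrak O$-algebra which is free of rank $d\ge1$ as a module, and let $a_n(\mathcal A)$ be the number of its subalgebras of index $q^n$. The series $\zeta_{\mathcal A}(s)=\sum_n a_n(\mathcal A)q^{-ns}$ is rational in $q^{-s}$; see [GSS88, Thm 3.5] and, for general $K$, [Ros15, §5.2]. For the zero multiplication, it equals $\prod_{i=0}^{d-1}(1-q^{i-s})^{-1}$. If $\zeta_{\mathcal A}(s)$ has at most a simple pole at zero, we put
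$$\rho(\mathcal A)=\lim_{s\to0}\ \zeta_{\mathcal A}(s)\prod_{i=0}^{d-1}(1-q^{i-s}).$$
An algebra over the integers of a number field also has a topological zeta function $\zeta_{\mathcal A,\mathrm{top}}(s)\in\mathbf Q(s)$, a limit "$q\to1$" of the local ones [DL92, dSL04, Ros15].

**Rossmann's conjectures at zero.** Conjecture II of [Ros15, §8] asserts that $\zeta_{\mathcal A,\mathrm{top}}(s)$ has a pole at zero for every $\mathcal A$. Rossmann observed that local zeta functions also appear to have this pole, and that no reason for it was known. For nilpotent $\mathcal A$, his Conjecture IV predicts that $\rho(\mathcal A)=1$ and that the topological residue is $(-1)^{d-1}/(d-1)!$. He noted that $\mathfrak{gl}_2(\mathbf Z)$ has twice this residue.

**Earlier work.** Reunbrouck [Reu26] introduced the approach to these questions through the $p$-adic behaviour of $a_n(\mathcal A)$, which we adopt. He proved that the local pole exists for residually nilpotent algebras, and that $\rho=1$ for positively graded ones. Petschick and Reunbrouck [PR26] proved that $\rho=1$ for all nilpotent algebras. They also study the small poles of soluble Lie algebras, so the local soluble case of Corollary 5.2 may overlap with their work. We know of no earlier general result covering insoluble Lie algebras at good primes.

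**Results I: a residue formula.** We call a proper subalgebra $B$ of $A=\mathcal A\otimes K$ *rigid* if there is no non-zero derivation $B\to A/B$. Under a condition that we call tameness, Theorem 3.3 expresses $\rho(\mathcal A)$ as a finite sum over the rigid subalgebras. The subalgebra $B=0$ always contributes $1$, which accounts for the observed pole. The other terms measure the departure from Conjecture IV.

**Results II: Lie algebras.** Every Lie algebra is tame, and its rigid subalgebras are its proper perfect ideals. This gives a formula for $\rho$, valid for all Lie algebras and all primes (Theorem 5.1). Both forms of Conjecture IV follow for soluble and for absolutely simple Lie algebras (Corollary 5.2).

For almost all primes, Theorem 5.5 determines $\rho$ modulo $p$. For example, if the Lie algebra is not perfect and its Levi factor has $K$-rank $l$, then
$$\rho\equiv2^{\,l}\pmod p .$$
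In all cases $\rho\ne0$. Hence *the local subalgebra zeta functions of every Lie ring have a simple pole at zero for almost all primes.*

**Results III: Conjecture II is false.** Outside the Lie setting, rigid subalgebras can cancel the contribution of $B=0$. Theorem 6.1 gives a ring of rank 4 such that
$$\rho=-\frac{2q^2(q-1)^2}{(q^3+1)^2}$$
whenever $p\ge5$ and $q\equiv1\bmod4$. These local zeta functions have a pole at zero, but the topological one does not.

### *Notation*

We let $\pi$ be a uniformiser of $K$, with valuation $\nu$ and absolute value $|\cdot|$. We write $(q)_m=\prod_{i=1}^m(1-q^i)$ and $x^+=\max(x,0)$. A derivation from an algebra to a bimodule is a linear map $\phi$ with $\phi(xy)=x\phi(y)+\phi(x)y$. A Lie algebra $\Gamma$ is *perfect* if $[\Gamma,\Gamma]=\Gamma$; this includes $\Gamma=0$. Counting sequences and series converge $p$-adically, except in §4.

## 2 Degenerations of subalgebras

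### 2.1 Types and limit algebras

As in [Vol10], we sort lattices by their elementary divisors. A lattice $\Lambda\subset\mathcal A$ has *type* $\lambda=(\lambda_1\le\dots\le\lambda_d)$ if there is a basis $(e_i)$ of $\mathcal A$ such that the $f_i=\pi^{\lambda_i}e_i$ form a basis of $\Lambda$. We call $(e_i)$ *adapted* to $\Lambda$. The *gaps* of $\lambda$ are $g_j=\lambda_{j+1}-\lambda_j$ for $0\le j<d$, where $\lambda_0=0$. The index of $\Lambda$ is $q^n$ with $n=\sum_j(d-j)g_j$.

**Definition 2.1.** A *degeneration* is a sequence of subalgebras $\Lambda_n$ of finite index in $\mathcal A$, with adapted bases, such that:

1. each gap is constant or tends to infinity, and the set $J$ of indices of unbounded gaps is non-empty;
2. the adapted bases converge;
3. the structure constants of $\Lambda_n$ with respect to $(f_i)$ converge.

Its *length* is $r=\#J$.

By compactness, every sequence of subalgebras of unbounded index has a subsequence which is a degeneration. Given a degeneration, we write $(e_i)$ also for the limit basis of $\mathcal A$. We let $\bar A$ be the $K$-algebra with basis $(f_i)$ and the limiting structure constants. Put $b(i)=\#\{j\in J:j<i\}$ and
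$$I_b=\langle f_i:b(i)\ge b\rangle\subset\bar A,\qquad H_b=\langle e_i:b(i)<b\rangle\subset A,\qquad B=H_1 .$$
Thus $I_0=\bar A$, $I_{r+1}=0$, and $B=H_1\subsetneq\dots\subsetneq H_{r+1}=A$. Let
$$\mathfrak u=\{D\in\operatorname{End}(\bar A):DI_b\subset I_{b+1}\text{ for }0\le b\le r\}.$$

**Lemma 2.2.**

1. Each $I_b$ is an ideal, and $I_1I_b+I_bI_1\subset I_{b+1}$ for $b\ge1$.
2. $B$ is a subalgebra of $A$, and each $H_b$ is a $B$-subbimodule. There are compatible isomorphisms $\bar A/I_1\cong B$ of algebras and $I_b/I_{b+1}\cong H_{b+1}/H_b$ of bimodules, for $1\le b\le r$.

*Proof.* Let $c_{il}^k$ be the structure constants of $\mathcal A$ in the basis adapted to $\Lambda_n$. Those of $\Lambda_n$ are $\pi^{\lambda_i+\lambda_l-\lambda_k}c^k_{il}$. Both families are integral and convergent. If the exponent tends to $+\infty$, the second constant tends to zero. This gives (1).

Suppose $b(i)=0$; the case $b(l)=0$ is symmetric. If $b(k)>b(l)$, the exponent tends to $-\infty$, so $c_{il}^k\to0$. If $b(k)=b(l)$, the exponent is constant. The isomorphisms are therefore given by $f_i\mapsto\pi^{\lambda_i}e_i$ for $b(i)=0$, and otherwise by $f_i\mapsto\pi^{\lambda_i-\lambda_{i_0}}e_i$, where $i_0$ is the least index with $b(i_0)=b(i)$. ∎

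**Definition 2.3.** A degeneration is *rigid* if $\mathfrak u$ contains no non-zero derivation of $\bar A$. The algebra $\mathcal A$ is *tame* if every rigid degeneration has length 1.

**Lemma 2.4.**

1. If a degeneration is rigid, then every derivation $B\to A/H_r$ is zero.
2. A degeneration of length 1 is rigid if and only if $B$ is rigid.
3. A degeneration with $B=0$ and $r\ge2$ is not rigid.

*Proof.* The ideal $I_1$ annihilates $I_r$. Hence a derivation $B\to A/H_r$ gives a derivation $\bar A\to\bar A/I_1\to I_r$ lying in $\mathfrak u$. For $r=1$, every derivation in $\mathfrak u$ arises in this way. This proves (1) and (2). If $B=0$, then $\bar A=I_1$, so $\bar A^2\subset I_2$ and $\bar A$ annihilates $I_r$. For $r\geq2$, every linear map $\bar A/I_2\to I_r$ is then a derivation in $\mathfrak u$. ∎

### 2.2 Packets

Fix a non-empty set $J\subset\{0,\dots,d-1\}$ and define $b(i)$ as above. Let $N\ge1$, and let $\lambda$ be a type with $g_j>N$ for all $j\in J$. In an adapted basis, the stabiliser in $\mathrm{GL}_d(\mathfrak O)$ of a lattice of type $\lambda$ is
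$$G_\lambda=\{g:\nu(g_{ki})\ge\lambda_k-\lambda_i\text{ for all }i,k\}.$$
Put $\lambda_i'=\lambda_i-Nb(i)$. Since $G_\lambda\subset G_{\lambda'}$, the rule $\bigoplus\pi^{\lambda_i}\mathfrak Oe_i\mapsto\bigoplus\pi^{\lambda'_i}\mathfrak Oe_i$ is a well-defined map from lattices of type $\lambda$ to lattices of type $\lambda'$. We call its fibres *$N$-packets*.

Let $\mathfrak u_N$ consist of the matrices whose $(k,i)$ entry lies in $\pi^{-N(b(k)-b(i))}\mathfrak O$ if $b(k)>b(i)$, and is zero otherwise. It is closed under multiplication, so $U_N=1+\mathfrak u_N$ is a group. Note that $\mathfrak u_0\subset\pi^N\mathfrak u_N$.

Elements of $G_{\lambda'}$ are block upper triangular modulo $\pi$. By block elimination, each of them is a product of a block lower unitriangular element and a block upper triangular element of $G_{\lambda'}$. The latter factor lies in $G_\lambda$. So if we identify $\Lambda$ with $\mathfrak O^d$ using $(f_i)$, the $N$-packet of $\Lambda$ becomes
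$$\{h\mathfrak O^d:h\in U_N/U_0\}.\tag{2.1}$$

**Proposition 2.5.** *Let $\lambda(n)$ be a sequence of types satisfying Definition 2.1(1). Let $S_n$ be a set of subalgebras of type $\lambda(n)$. Suppose that:*

- *for each $N$ and all large $n$, the set $S_n$ contains every subalgebra in the $N$-packet of any of its members;*
- *no rigid degeneration can be formed by choosing members of the $S_n$ along a subsequence.*

*Then $\#S_n\to0$ in $\mathbf Z_p$.*

*Proof.* Fix $N>2\nu(d!)$. For a multiplication $\mu$ on $\mathfrak O^d$, let $c_N(\mu)$ be the number of lattices in (2.1) that are closed under $\mu$. This is a locally constant function of $\mu$.

Suppose that $\mu$ has a non-zero derivation $D\in\mathfrak u$, scaled so that $D\in\mathfrak u_N\setminus\pi\mathfrak u_N$. The additive group $d!\,\mathfrak O$ acts on the lattices counted by $c_N(\mu)$ through the automorphisms $\exp(aD)\in U_N$. If $a$ fixes $h\mathfrak O^d$, then $\exp(ah^{-1}Dh)\in U_0$. Taking logarithms gives
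$$d!\,a\,h^{-1}Dh\in\mathfrak u_0\subset\pi^N\mathfrak u_N.$$
As $h^{-1}Dh\notin\pi\mathfrak u_N$, we get $\nu(a)\ge N-\nu(d!)$. Hence the size of every orbit, and therefore $c_N(\mu)$, is divisible by $q^{N-2\nu(d!)}$.

For large $n$, the number $\#S_n$ is a sum of values $c_N(\mu_\Lambda)$, one for each packet meeting $S_n$. If one of these values were not divisible by $q^{N-2\nu(d!)}$ for infinitely many $n$, we could extract a degeneration whose limit has the same property. That degeneration would be rigid, a contradiction. Since $N$ is arbitrary, the claim follows. ∎

## 3 Rigid subalgebras and the residue at zero

### 3.1 Counting near a rigid subalgebra

The derivations $B\to A/B$ form the tangent space at $B$ to the closed subscheme of the Grassmannian that parametrises subalgebras. Rigid subalgebras are therefore isolated points, and there are only finitely many of them.

**Definition 3.1.** Let $B$ be rigid of dimension $j$. Put $\mathcal B=B\cap\mathcal A$ and $m(B)=d-j$. For a family $\mathbf g=(g_i)_{i\ne j}$ of non-negative integers, put $|\mathbf g|=\sum_{i\ne j}(d-i)g_i$ and
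$$T(B,\mathbf g)=\sum_{\Gamma,\Lambda'}\#\operatorname{Der}\bigl(\Gamma,(A/B)/\Lambda'\bigr).$$
Here $\Gamma$ runs over the subalgebras of $\mathcal B$ with gaps $g_0,\dots,g_{j-1}$. The lattice $\Lambda'$ runs over the $\Gamma$-subbimodules of $\mathcal A/\mathcal B$ with gaps $0,g_{j+1},\dots,g_{d-1}$.

As $\mathbf g$ varies, $\Lambda'$ represents each homothety class of $\Gamma$-stable lattices in $A/B$ exactly once.

For a lattice $\Lambda$ with adapted basis $(e_i)$, put $E_j(\Lambda)=\langle e_1,\dots,e_j\rangle_{\mathfrak O}$. The shape of $G_\lambda$ shows that $E_j(\Lambda)$ is well defined modulo $\pi^{g_j}$, and that it is constant modulo $\pi^{g_j-N}$ on $N$-packets.

**Lemma 3.2.** *Fix $B$ and $\mathbf g$. If $M$ is large enough, and $g_j$ is large enough in terms of $M$, then exactly $T(B,\mathbf g)$ subalgebras $\Lambda$ with these gaps satisfy $E_j(\Lambda)\equiv\mathcal B\bmod\pi^M$.*

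*Proof.* Write $\mathcal A=\mathcal B\oplus W$ as a module, identify $W$ with $\mathcal A/\mathcal B$, and put $g=\lambda_{j+1}$. The lattices with the given gaps that satisfy the congruence are those of the form
$$\Lambda=\{x+\psi x:x\in\Gamma\}\oplus\pi^g\Lambda'.$$
Here $\Gamma$ and $\Lambda'$ are lattices with the gaps in Definition 3.1, and $\psi\colon\mathcal B\to\pi^MW$ is linear. The lattice $\Lambda$ determines, and is determined by, $\Gamma$, $\Lambda'$ and $\psi|_\Gamma$ modulo $\pi^g\Lambda'$. There are finitely many pairs $(\Gamma,\Lambda')$, independently of $g$.

For $x\in\mathcal B$ and $w\in W$, we have $x+w\in\Lambda$ if and only if $x\in\Gamma$ and $w-\psi x\in\pi^g\Lambda'$. Applied to $(x+\psi x)(y+\psi y)$ with $x,y\in\Gamma$, this criterion reads
$$xy+O(|\psi|)\in\Gamma,\qquad\delta\psi(x,y)+O(|\psi|^2)\in\pi^g\Lambda'.$$
Here $\delta\psi(x,y)=x\psi(y)+\psi(x)y-\psi(xy)$, computed in the bimodule $A/B$.

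For large $M$, the first condition says that $\Gamma$ is a subalgebra. By rigidity $\delta$ is injective, so $|\delta\psi|\ge c|\psi|$ for some $c>0$. For large $M$, the second condition therefore forces $|\psi|=O(q^{-g})$. For large $g$, the error term is then negligible, and the condition says that $\pi^{-g}\psi$ induces a derivation $\Gamma\to(A/B)/\Lambda'$. In the same way, the products involving $\pi^g\Lambda'$ lie in $\Lambda$ if and only if $\Gamma\Lambda'+\Lambda'\Gamma\subset\Lambda'$.

Conversely, injectivity of $\delta$ shows that there are only finitely many such derivations. For large $g$, each of them comes from a map $\psi$ that is divisible by $\pi^M$. ∎

### 3.2 The residue formula

**Theorem 3.3.** *Let $\mathcal A$ be tame, and let $B$ run over the rigid subalgebras of $A$.*

1. *Each series $T(B)=\sum_{\mathbf g}T(B,\mathbf g)$ converges in $\mathbf Z_p$.*
2. *Put $\displaystyle\beta_n=\sum_B\ \sum_{|\mathbf g|\equiv n\bmod m(B)}T(B,\mathbf g)$. Then $a_n(\mathcal A)-\beta_n\to0$.*
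3. *The function $\zeta_{\mathcal A}(s)$ has at most a simple pole at zero, and*
$$\rho(\mathcal A)=(q)_{d-1}\sum_B\frac{T(B)}{m(B)}.$$

*Proof.* (1) Let $\mathbf g(n)$ be a sequence in which each entry is constant or tends to infinity, with at least one entry unbounded. Choose $M(n)$ and $g_j(n)\ge M(n)+n$ so large that Lemma 3.2 applies, and let $S_n$ be the set counted there. All degenerations drawn from these sets have length at least 2. By tameness and Proposition 2.5, $T(B,\mathbf g(n))\to0$. Passing to subsequences, we conclude that $T(B,\mathbf g)\to0$ as $|\mathbf g|\to\infty$.

(2) Let $F(\lambda)$ be the number of subalgebras of type $\lambda$. Fix $j$ and $\mathbf g$, and let $g_j\to\infty$. Choose $M$ large enough for Lemma 3.2, and so that the rigid subalgebras of dimension $j$ are distinct modulo $\pi^M$. Consider the subalgebras $\Lambda$ for which $E_j(\Lambda)$ is congruent to none of them. By Lemma 2.4(2), these admit no rigid degeneration, so their number tends to zero by Proposition 2.5. Hence
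$$F(\lambda)\to\sum_{\dim B=j}T(B,\mathbf g).\tag{3.1}$$

Fix a power $p^c$. By tameness and Proposition 2.5, there is $R$ such that $p^c\mid F(\lambda)$ whenever two gaps of $\lambda$ are at least $R$. By (1), we may also assume that $p^c\mid T(B,\mathbf g)$ whenever some entry of $\mathbf g$ is at least $R$.

For large $n$, only types with exactly one gap $g_j\ge R$ therefore contribute to $a_n(\mathcal A)$ modulo $p^c$. These correspond to the finitely many pairs $(j,\mathbf g)$ such that all entries of $\mathbf g$ are less than $R$ and $|\mathbf g|\equiv n\bmod d-j$. For each pair, $g_j$ tends to infinity with $n$. Now (3.1) gives $a_n(\mathcal A)\equiv\beta_n\bmod p^c$ for large $n$.

(3) Put $Z(t)=\sum a_n(\mathcal A)t^n$ and $e=d!$, a period of $(\beta_n)$. By (2), the coefficients of $\Phi(t)=(1-t^e)Z(t)$ tend to zero. So $\Phi$ converges at $t=1$, and telescoping gives $\Phi(1)=\beta_1+\dots+\beta_e$.

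Write $\Phi=P/Q$ with coprime polynomials $P,Q$. Evaluating $Q\Phi=P$ at $1$ shows that $Q(1)\ne0$, and that $\Phi(1)$ is the value of the rational function $P/Q$ at $1$. Hence $(1-t)Z(t)$ is regular at $t=1$. Its value there is $\Phi(1)/e=\sum_BT(B)/m(B)$. ∎

**Examples 3.4.**

1. The zero multiplication is tame by Lemma 2.4, and $0$ is its only rigid subalgebra. Here $a_n=\binom{n+d-1}{d-1}_q\to1/(q)_{d-1}$. Therefore
$$\sum_{|\mathbf g|\equiv n\bmod d}T(0,\mathbf g)=\frac1{(q)_{d-1}}\quad\text{for every }n.\tag{3.2}$$
Since $T(0,\mathbf g)$ does not depend on the multiplication, $B=0$ always contributes $1$ to $\rho$.
2. The ring $\mathfrak O\times\mathfrak O$ is tame by Lemma 2.4(3). Each of its three non-zero idempotents spans a rigid line $B$, with $T(B)=\sum_{a\ge0}q^a$. So $\rho=4$, which agrees with the explicit formula quoted in [Reu26].

## 4 From local to topological residues

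Let $k$ be a number field with ring of integers $\mathfrak o$, and let $\mathcal A$ be an $\mathfrak o$-algebra which is free of rank $d$. We use the following facts from [Ros15, Thms 5.12, 5.16, Lem. 5.14, Rem. 5.9], which build on [DL92].

There are finitely many varieties $V_i$ and rational functions $W_i$ such that, for almost all primes $\mathfrak p$ and all finite extensions $K/k_{\mathfrak p}$,
$$(1-q^{-1})^d\zeta_{\mathcal A\otimes\mathfrak O}(s)=\sum_i\#V_i(\mathbf F_q)\,W_i(q,q^{-s}).\tag{4.1}$$
We have $W_i(X,Y)=F_i(X,Y)/\prod_{l=1}^u(1-X^{a_l}Y^{b_l})$, with Laurent polynomials $F_i$ and $(a_l,b_l)\ne(0,0)$. Each $W_i(X,X^{-s})$ is a power series in $X-1$ over $\mathbf Q(s)$, and $\zeta_{\mathcal A,\mathrm{top}}(s)$ is the constant term of $\sum_i\chi(V_i(\mathbf C))W_i(X,X^{-s})$. Finally, fix a prime $\ell$. For almost all $\mathfrak p$, there is $f\ge1$ such that $\#V_i(\mathbf F_{q_{\mathfrak p}^{fn}})\to\chi(V_i(\mathbf C))$ in $\mathbf Z_\ell$ as the positive integer $n$ tends to $0$ in $\mathbf Z_\ell$. Here $q_{\mathfrak p}=\#(\mathfrak o/\mathfrak p)$.

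**Proposition 4.1.** *Suppose that $\zeta_{\mathcal A\otimes\mathfrak O}(s)$ has at most a simple pole at zero, for almost all $\mathfrak p$ and all unramified extensions $K/k_{\mathfrak p}$ of even degree. Then so does $\zeta_{\mathcal A,\mathrm{top}}(s)$.*

*Suppose moreover that $\rho(\mathcal A\otimes\mathfrak O)=R(q)$ for these $K$, where $R\in\mathbf Q(X)$ is fixed and regular at $1$. Then the residue of $\zeta_{\mathcal A,\mathrm{top}}(s)$ at zero is $R(1)(-1)^{d-1}/(d-1)!$.*

*Proof.* Take $\ell$ odd, and choose $\mathfrak p\nmid\ell$ outside all exceptional sets. Take $f$ even with $q_{\mathfrak p}^f\equiv1\bmod\ell$. Put $q_n=q_{\mathfrak p}^{f\ell^n}$ and $\tau_n=\log q_n\in\mathbf Q_\ell$, so that $\tau_n\to0$. Define
$$G_n(s)=\sum_i\#V_i(\mathbf F_{q_n})\,W_i(e^{\tau_n},e^{-\tau_ns})\in\mathbf Q_\ell(\!(s)\!).$$
By assumption on $W_i$, the series $F_i(e^\tau,e^{-\tau s})\in\mathbf Q[s][\![\tau]\!]$ is divisible by $\tau^u$. The coefficient of each power of $s$ in it is a convergent series in $\tau$. Also, $\tau^{-1}(1-e^{\tau(a-bs)})$ is $bs-a$ times a power series in $s$ that tends coefficientwise to $1$ as $\tau\to0$.

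It follows that each Laurent coefficient of $G_n(s)$ converges $\ell$-adically to the corresponding coefficient of $\zeta_{\mathcal A,\mathrm{top}}(s)$. By (4.1), the coefficients of $s^{-2},s^{-3},\dots$ in $G_n(s)$ vanish. Under the second assumption, the coefficient of $s^{-1}$ is
$$\frac{(1-q_n^{-1})^dR(q_n)}{\tau_n\,(q_n)_{d-1}},$$
which tends to $R(1)(-1)^{d-1}/(d-1)!$. ∎

## 5 Lie algebras

### 5.1 The residue as a sum over perfect ideals

**Theorem 5.1.** *Let $\mathcal L$ be a Lie $\mathfrak O$-algebra which is free of rank $d$, and put $L=\mathcal L\otimes K$. Then $\zeta_{\mathcal L}(s)$ has at most a simple pole at zero, and $a_n(\mathcal L)\to\rho(\mathcal L)/(q)_{d-1}$. Moreover,*
$$\rho(\mathcal L)=\sum_B\frac{(q)_{d-1}}{(q)_{m-1}}\sum_\Gamma\,\bigl|\Gamma:[\Gamma,\Gamma]\bigr|^{m}.\tag{5.1}$$
*Here $B$ runs over the perfect ideals $B\ne L$, and $m=\dim L/B$. The inner sum runs over the subalgebras $\Gamma$ of finite index in $B\cap\mathcal L$, grouped by type.*

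*Proof.* We first show that $\mathcal L$ is tame. Suppose that a rigid degeneration has length $r\ge2$. Its limit $\bar A$ is a Lie algebra.

By Lemma 2.2(1), $\operatorname{ad}x\in\mathfrak u$ for all $x\in I_1$. So $I_1$ is central. By Lemma 2.2(2), $B$ then acts trivially on each $H_{b+1}/H_b$, and hence nilpotently on $L/B$. Lemma 2.4(1) gives $\operatorname{Hom}(B/[B,B],L/H_r)=0$, so $B$ is perfect. A perfect Lie algebra that acts nilpotently acts trivially. Thus $B$ is an ideal.

Let $\kappa=\kappa(n)$ be maximal such that the image of $\Lambda_n$ in $\mathcal L/\mathcal B$ is divisible by $\pi^\kappa$. Then $\kappa\to\infty$. For large $n$ we also have $\kappa\le\lambda_{j+1}$, where $j=\dim B$. Let $\chi_n\colon\Lambda_n\to\mathcal L/\mathcal B$ be $\pi^{-\kappa}$ times the projection. It is non-zero modulo $\pi$ and satisfies
$$\chi_n[x,y]=\pi^\kappa[\chi_nx,\chi_ny].$$
Along a subsequence, the $\chi_n$ converge to a non-zero linear map $\bar A\to L/B$ that kills both $[\bar A,\bar A]$ and $I_2$. Composing it with a suitable linear map into the central ideal $I_r$ gives a non-zero derivation in $\mathfrak u$. This contradicts rigidity, so $\mathcal L$ is tame.

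If a subalgebra $B$ is rigid, then its inner derivations into $L/B$ vanish, so it is an ideal. An ideal acts trivially on $L/B$, so it is rigid if and only if it is proper and perfect. In that case every lattice $\Lambda'$ is stable, and
$$\#\operatorname{Der}\bigl(\Gamma,(L/B)/\Lambda'\bigr)=\#\operatorname{Hom}\bigl(\Gamma/[\Gamma,\Gamma],(K/\mathfrak O)^m\bigr)=\bigl|\Gamma:[\Gamma,\Gamma]\bigr|^m.$$
So $T(B,\mathbf g)$ is the product of a sum over $\Gamma$ and a count of lattices of rank $m$. By (3.2) in rank $m$, the sequence $\beta_n$ in Theorem 3.3 is constant. That theorem now gives all the claims. ∎

**Corollary 5.2.**

1. *If $L$ is soluble or simple, then $\zeta_{\mathcal L}(s)$ has a simple pole at zero and $\rho(\mathcal L)=1$.*
2. *The topological subalgebra zeta function of any Lie $\mathfrak o$-algebra has at most a simple pole at zero.*
3. *If its complexification is soluble or simple, then this pole exists and has residue $(-1)^{d-1}/(d-1)!$.*

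*Proof.* In the soluble and simple cases, only $B=0$ occurs in (5.1). Now apply Proposition 4.1. ∎

**Example 5.3.** Let $p\ne2$ and $m\ge1$. The proper perfect ideals of $\mathfrak{sl}_2(K)\oplus K^m$ are $0$ and $\mathfrak{sl}_2(K)$. The bracket identifies $\bigwedge^2\mathfrak{sl}_2(\mathfrak O)$ with $\mathfrak{sl}_2(\mathfrak O)$, so $|\Gamma:[\Gamma,\Gamma]|=|\mathfrak{sl}_2(\mathfrak O):\Gamma|$. The inner sum in (5.1) is thus $\zeta_{\mathfrak{sl}_2(\mathfrak O)}(-m)$. The formula recalled in [Ros15, §7.1] gives
$$\rho\bigl(\mathfrak{sl}_2(\mathfrak O)\oplus\mathfrak O^m\bigr)=1+\frac{(1-q^{m+2})(1-q^{3m+1})}{(1-q^{2m+1})(1-q^{2m+2})}.$$
For $m=1$ the value is $2$. This explains the factor that Rossmann found for $\mathfrak{gl}_2$.

**Remark 5.4.** Let $G$ be a torsion-free $p$-adic analytic pro-$p$ group of dimension $d$, with $1\le d<p$. Its open subgroups correspond to the open subalgebras of its Lie lattice, with indices preserved [GSK09]. So the number of subgroups of index $p^n$ in $G$ converges $p$-adically. If the Lie algebra of $G$ is soluble or simple, the limit is $1/(p)_{d-1}$.

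### 5.2 Existence of the pole

**Theorem 5.5.** *Let $\mathcal L$ be a Lie $\mathfrak o$-algebra which is free of rank $d$. For almost all $\mathfrak p$ and all finite extensions $K/k_{\mathfrak p}$, the function $\zeta_{\mathcal L\otimes\mathfrak O}(s)$ has a simple pole at zero.*

*More precisely, let $l_1,\dots,l_v$ be the $K$-ranks of the simple ideals of a Levi factor of $L=\mathcal L\otimes K$, and put $l=\sum l_i$. Then, modulo $p$,*
$$\rho(\mathcal L\otimes\mathfrak O)\equiv\begin{cases}2^l&\text{if $L$ is not perfect,}\\2^l-\prod_i(2^{l_i}-1)&\text{if $L$ is perfect.}\end{cases}$$

*Proof.* The integers on the right lie between $1$ and $2^d$. It therefore suffices to prove the congruence for large $p$.

*Setup.* For almost all $\mathfrak p$, the largest perfect ideal of $L$ meets $\mathcal L\otimes\mathfrak O$ in a subalgebra $\mathfrak g=\mathfrak s\oplus\mathfrak r$. Here $\mathfrak r$ is an ideal acting nilpotently on $L$, and $\mathfrak s$ is the Lie algebra of a semisimple group scheme over $\mathfrak O$. Such a group scheme is quasi-split and splits over an unramified extension. Fix a triangular decomposition $\mathfrak s=\mathfrak n^-\oplus\mathfrak t\oplus\mathfrak n$. There are $2^l$ standard parabolic subalgebras of $\bar{\mathfrak s}=\mathfrak s/\pi\mathfrak s$. We call their preimages in $\mathfrak g$ *standard*.

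Let $\mathfrak i=\pi\mathfrak n^-\oplus\pi\mathfrak t\oplus\mathfrak n\oplus\mathfrak r$ be the preimage of $\bar{\mathfrak n}$. For large $p$, it is generated by $\mathfrak n$, $\mathfrak r$ and $\pi\mathfrak n^-$. It acts nilpotently on $\mathfrak g/\pi\mathfrak g$, so its lower central series tends to zero. Hence no quotient of $\mathfrak i$ has a non-zero perfect subalgebra.

Let $P$ be the closed group generated by the automorphisms $\exp(\operatorname{ad}x)$ of $\mathcal L\otimes\mathfrak O$, for $x\in\mathfrak n\cup\mathfrak r\cup\pi\mathfrak n^-$. These are integral for $p>d$. The group $P$ is unipotent modulo $\pi$, so it is a pro-$p$ group. Using $\exp$ and $\log$, we see that a submodule is $P$-stable if and only if it is normalised by $\mathfrak i$.

*Reduction to fixed points.* Modulo $p$, only perfect $\Gamma$ contribute to (5.1), and each contributes $1$. The group $P$ preserves each ideal $B$ and each type. So $\rho$ is congruent to the number of perfect subalgebras $\Gamma\subset\mathfrak g$ that are normalised by $\mathfrak i$ and span a proper ideal of $L$. We now list these.

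*The fixed points.* For a Lie algebra $\mathfrak h$, let $\mathfrak h^\infty$ be its largest perfect subalgebra. This is an ideal, since the ideal generated by a perfect subalgebra is perfect. Let $\Gamma$ be perfect and normalised by $\mathfrak i$. Then $(\Gamma+\mathfrak i)/\Gamma$ is a quotient of $\mathfrak i$, so $\Gamma=(\Gamma+\mathfrak i)^\infty$.

Over an algebraically closed field of characteristic zero, a closed subgroup of a semisimple group containing a maximal unipotent subgroup lies between a parabolic subgroup and its derived group [Tim11, §7]. Perfect subalgebras are algebraic. So for a perfect subalgebra $\mathfrak h$ normalised by $\mathfrak n$, there is a unique standard parabolic subalgebra $\mathfrak q$ with
$$[\mathfrak q,\mathfrak q]\subset\mathfrak h+\mathfrak n\subset\mathfrak q.$$
For a fixed root system this is a first-order statement, so it also holds in large characteristic. By uniqueness, it descends to $\mathbf F_q$.

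Apply this to the image of $\Gamma$ in $\bar{\mathfrak s}$. We obtain a standard $\mathfrak q\subset\mathfrak g$ with $[\mathfrak q,\mathfrak q]\subset\Gamma+\mathfrak i\subset\mathfrak q$. Therefore $\Gamma=\mathfrak q^\infty$. Conversely, each $\mathfrak q^\infty$ is normalised by $\mathfrak i$. It lies in $\mathfrak q$ and contains the derived algebra of the corresponding standard Levi subalgebra of $\mathfrak s$. So the $2^l$ subalgebras $\mathfrak q^\infty$ are distinct.

*Their spans.* The span of $\mathfrak q^\infty$ is a perfect ideal of $\mathfrak g\otimes K$, and hence an ideal of $L$. Its projection to a simple factor of $\mathfrak s\otimes K$ vanishes if and only if the parabolic defining $\mathfrak q$ is a Borel subalgebra in that factor. So the span equals $L$ if and only if $L$ is perfect and this happens in no factor. For perfect $L$, there are $\prod_i(2^{l_i}-1)$ such $\mathfrak q$. ∎

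## 6 A counterexample to Conjecture II

**Theorem 6.1.** *Let $\mathcal R$ be the ring with $\mathbf Z$-basis $x_1,x_2,y_1,y_2$ and products*
$$x_1y_1=x_1+y_1,\qquad x_1y_2=2x_2-y_2,\qquad x_2y_1=2y_2-x_2,\qquad x_2y_2=2x_1-2y_1,$$
*all other products of basis elements being zero. If $p\ge5$ and $q\equiv1\bmod4$, then $\zeta_{\mathcal R\otimes\mathfrak O}(s)$ has a simple pole at zero, and*
$$\rho(\mathcal R\otimes\mathfrak O)=-\frac{2q^2(q-1)^2}{(q^3+1)^2}.$$
*The topological zeta function $\zeta_{\mathcal R,\mathrm{top}}(s)$ has no pole at zero.*

Throughout this section, $K$ is as in the theorem. We put $\mathcal A=\mathcal R\otimes\mathfrak O$ and fix $\mathrm i=\sqrt{-1}\in\mathfrak O$.

### 6.1 Subalgebras over $K$

Put $X=\langle x_1,x_2\rangle$, $Y=\langle y_1,y_2\rangle$, $C=\langle x_1,y_1\rangle$ and $\varepsilon=x_1+y_1$. Let $x=\xi_1x_1+\xi_2x_2$ and $y=\eta_1y_1+\eta_2y_2$. Then
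$$\begin{aligned}x\,(y_1\pm y_2)&\equiv(\xi_1\mp2\xi_2)(y_1\mp y_2)&&\bmod X,\\(x_1\pm\mathrm ix_2)\,y&\equiv(\eta_1\pm2\mathrm i\eta_2)(x_1\mp\mathrm ix_2)&&\bmod Y.\end{aligned}\tag{6.1}$$
So $X\cap\mathcal A$ acts on $\mathcal A/(X\cap\mathcal A)$ from the left as the full module of antidiagonal $2\times2$ matrices, and from the right as zero. The same holds for $Y$ with left and right exchanged. In particular, $A/X$ and $A/Y$ are irreducible bimodules.

**Lemma 6.2.** *The proper subalgebras of $A$ are the subspaces of $X$, the subspaces of $Y$, $K\varepsilon$, and $C$. The rigid ones are $0$, $X$ and $Y$.*

*Proof.* Let $B$ be a subalgebra whose projections $B_X$ and $B_Y$ to $X$ and $Y$ are both non-zero. Then $B\supset B_XB_Y$. If one projection is onto, then so is the other by irreducibility, and $B\supset XY=A$.

Otherwise $B_X=Kx$ and $B_Y=Ky$, with $xy\in Kx+Ky$. This means that
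$$(\xi_1^2-\xi_2^2)\eta_2=\xi_1\xi_2\eta_1,\qquad\xi_2(\eta_1^2+\eta_2^2)=\xi_1\eta_1\eta_2.$$
The second equation gives $(\xi_1:\xi_2)=(\eta_1^2+\eta_2^2:\eta_1\eta_2)$. The first then becomes $\eta_2^5=0$. Hence $K\varepsilon\subset B\subset C$.

A derivation $\phi\colon X\to A/X$ satisfies $X\phi(X)=0$, so it vanishes. Thus $X$ is rigid, and so is $Y$. Lines in $X$ or $Y$ can be deformed inside $X$ or $Y$. Finally, $x_1\mapsto x_2$, $y_1\mapsto y_2$ is a non-zero derivation $C\to A/C$. Its restriction $\varepsilon\mapsto x_2+y_2$ also defines a non-zero derivation $K\varepsilon\to A/K\varepsilon$. ∎

### 6.2 Tameness

**Lemma 6.3.** *The algebra $\mathcal A$ is tame.*

*Proof.* Suppose that a rigid degeneration has length $r\ge2$. Then $B\ne0$ by Lemma 2.4(3), and $A/B$ is reducible. Put $M=\langle x_2,y_2\rangle$. We have
$$\varepsilon x_2=y_2\varepsilon=0,\qquad\varepsilon y_2=2x_2-y_2,\qquad x_2\varepsilon=2y_2-x_2.\tag{6.2}$$
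These two operators on $M$ have no common eigenvector. So $A/C$ is irreducible, as are $A/X$ and $A/Y$. Hence $B$ is a line.

*Case 1: $B=K\varepsilon$.* The bimodule $A/B$ is the direct sum of $M$ and the trivial bimodule $C/B$. So $r=2$, and $H_2$ is $C$ or $B\oplus M$. The derivation $\varepsilon\mapsto x_2+y_2$ excludes $H_2=C$ by Lemma 2.4(1).

Thus $I_1/I_2\cong M$, and $I_2=Kz$ is annihilated by $\bar A$. Let $\alpha,\beta\colon I_1\to K$ be the coordinates of $x_2$ and $y_2$. The only non-zero product of basis vectors of $M$ is $x_2y_2$, and it does not lie in $H_2$. In the notation of Lemma 2.2, the constants $c^4_{il}$ with $i,l\in\{2,3\}$ therefore do not all tend to zero. So $\pi^{2\lambda_2-\lambda_4}$ is bounded, and converges along a subsequence. It follows that, for some $\kappa\in K$,
$$uv=\kappa\,\alpha(u)\beta(v)z\qquad(u,v\in I_1).$$

Choose a lift $\bar\varepsilon$ of $\varepsilon$, and choose $u_0\in I_1$ with $\alpha(u_0)=\beta(u_0)=1$. Define
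$$D\bar\varepsilon=u_0+\gamma z,\qquad Du=\kappa\bigl(\alpha(u)+\beta(u)\bigr)z\quad(u\in I_1).$$
By (6.2), $D(\bar\varepsilon u)=\kappa\beta(u)z=u_0u$ and $D(u\bar\varepsilon)=\kappa\alpha(u)z=uu_0$. So the Leibniz rule holds for these products. It holds trivially on $I_1\times I_1$. For $\bar\varepsilon\bar\varepsilon$ it holds modulo $z$, and a suitable choice of $\gamma$ makes it exact. Thus $D$ is a non-zero derivation in $\mathfrak u$, a contradiction.

*Case 2: $B=Kx\subset X$.* By (6.1), left multiplication by $x$ on $A$ has eigenvalues $0,0,\theta,-\theta$ for some $\theta$. By Lemma 2.2, left multiplication by any lift $\bar x$ has the same eigenvalues on $\bar A$. Since $x^2=0$ and $Ax=0$, Lemma 2.4(1) shows that it is invertible on $I_r$. In particular $\theta\ne0$. The existence of a non-zero derivation in $\mathfrak u$ is unaffected by extending scalars, so we may assume that $\theta\in K$.

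As $AX=0$, semicontinuity shows that $\bar X=\{v:\bar Av=0\}$ has dimension at least 2. It is therefore the generalised kernel of left multiplication by $\bar x$. So we may take $\bar x\in\bar X$, and $\bar X\cap I_1=Kx'$ is a line. Let $y_\pm\in I_1$ satisfy $\bar xy_\pm=\pm\theta y_\pm$.

Each $I_b$ with $b\ge1$ is spanned by a subset of $\{x',y_+,y_-\}$, and $x'\notin I_r$. Changing the sign of $\theta$ if necessary, we may assume that $y_-\in I_r$. By Lemma 2.2(1),
$$I_1y_-=y_-I_1=0,\qquad y_+y_+\in\langle x',y_-\rangle,\qquad x'y_+=\kappa y_-,$$
where $\kappa=0$ if $y_+\in I_r$. Define
$$D\bar x=x',\qquad Dy_+=\frac\kappa{2\theta}\,y_-,\qquad Dx'=Dy_-=0.$$
Then $D(\bar xy_+)=\tfrac\kappa2y_-=x'y_++\bar x\,Dy_+$. For every other pair of basis vectors, both sides of the Leibniz rule vanish. So $D$ is a non-zero derivation in $\mathfrak u$, again a contradiction.

The case $B\subset Y$ is the same with left and right exchanged. ∎

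### 6.3 The contribution of a rigid plane

**Lemma 6.4.** $\displaystyle(q)_3\,T(X)=(q)_3\,T(Y)=-1-\frac{2q^2(1-q)^2}{(1+q^3)^2}$.

*Proof.* By (6.1), it suffices to treat $X$. We identify $X\cap\mathcal A$ with $\mathfrak O^2$, where $(\beta_1,\beta_2)$ acts on $A/X=Kw_1\oplus Kw_2$ by $w_1\mapsto\beta_1w_2$ and $w_2\mapsto\beta_2w_1$. Every lattice $\Gamma\subset\mathfrak O^2$ is a subalgebra. A derivation $\Gamma\to(A/X)/\Lambda'$ is simply a linear map into the submodule $F$ annihilated by $\Gamma$. There are $(\#F)^2$ of these.

*Parameters.* The lattices $\Gamma$ and the homothety classes of lattices $\Lambda'$ are listed without repetition by
$$\Gamma=\bigl\langle(\pi^{a_1},\gamma\pi^{a_2}),(0,\pi^{a_2+b})\bigr\rangle,\qquad\Lambda'=\bigl\langle w_1+u\pi^hw_2,\ \pi^{h+c}w_2\bigr\rangle.$$
Here $a_1,a_2,b,c\ge0$ and $h\in\mathbf Z$. The units $\gamma$ and $u$ are taken modulo $\pi^b$ and $\pi^c$. There are $\varphi(b)$ and $\varphi(c)$ choices for them, where $\varphi(0)=1$ and $\varphi(n)=(q-1)q^{n-1}$ for $n\ge1$.

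Put $A_1=a_1-h$ and $A_2=a_2+h$, and put $\beta_1'=\pi^{-h}\beta_1$ and $\beta_2'=\pi^h\beta_2$. In the displayed basis of $\Lambda'$, the element $(\beta_1,\beta_2)$ acts by
$$\begin{pmatrix}u\beta_2'&\pi^c\beta_2'\\\pi^{-c}(\beta_1'-u^2\beta_2')&-u\beta_2'\end{pmatrix}.$$
Therefore $\Lambda'$ is $\Gamma$-stable in exactly two cases:

1. $A_1,A_2\ge c$, with $u$ and $\gamma$ arbitrary;
2. $A_1=A_2=a$ with $0\le a<c\le a+b$, and $u^2\gamma\equiv1\bmod\pi^{c-a}$.

In the second case there are $\varphi(c)q^i$ pairs $(u,\gamma)$, where $i=a+b-c\ge0$. In both cases, each pair $(A_1,A_2)$ arises from $A_1+A_2+1$ triples $(a_1,a_2,h)$.

The rows of the matrix are $\beta_2'r_2$ and $\beta_1'r_1-u\pi^{-c}\beta_2'r_2$, where $r_1=(\pi^{-c},0)$ and $r_2=(u,\pi^c)$. Note that $\det(r_1,r_2)=1$. The order of $F$ is the index in $\mathfrak O^2$ of the span of all these rows, so
$$\#F=q^{A_1+A_2-(c-b)^+}.$$

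The tuple $(a_1,a_2,b,h,c)$ determines $\mathbf g$. Its total contribution is divisible by $\varphi(b)\varphi(c)q^{A_1+A_2}$ in the first case, and by $\varphi(c)q^{i+2a}$ in the second. These contributions tend to zero, so we may sum over the tuples in any order.

*The first case.* Since $\sum_b\varphi(b)=0$, we find
$$\sum_{b\ge0}\varphi(b)q^{-2(c-b)^+}=\frac{1-q^2}{1-q^3}\,(q^{-2c}-q^c).$$
We also have
$$\sum_{A_1,A_2\ge c}(A_1+A_2+1)q^{2(A_1+A_2)}=q^{4c}\Bigl(\frac{2c}{(1-q^2)^2}+\frac{1+q^2}{(1-q^2)^3}\Bigr).$$
Multiplying these two expressions by $\varphi(c)$ and summing over $c$ gives
$$T_1=-\frac{q^2(1-q)}{(1-q^2)(1-q^3)}\Bigl(\frac{2(1+q^3+q^6)}{(1-q^6)^2}+\frac{1+q^2}{(1-q^2)(1-q^6)}\Bigr).$$

*The second case.* Here $(c-b)^+=(a-i)^+$ and $\sum_{c>a}\varphi(c)=-q^a$. Summing over $c$ and $i$ first, we obtain
$$\begin{aligned}T_2&=-\sum_{a\ge0}(2a+1)q^{5a}\Bigl(\frac{q^{-2a}-q^a}{1-q^3}+\frac{q^a}{1-q}\Bigr)\\&=-\frac{1+q^3}{(1-q^3)^3}-\frac{q(1+q)(1+q^6)}{(1-q^3)(1-q^6)^2}.\end{aligned}$$
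Adding the two cases,
$$(q)_3(T_1+T_2)=-\frac{1+2q^2-2q^3+2q^4+q^6}{(1+q^3)^2},$$
which is the stated value. ∎

*Proof of Theorem 6.1.* By Theorem 3.3, Example 3.4(1) and Lemmas 6.2–6.4,
$$\rho(\mathcal A)=1+\tfrac12(q)_3T(X)+\tfrac12(q)_3T(Y)=-\frac{2q^2(1-q)^2}{(1+q^3)^2}.$$
Every unramified extension of $\mathbf Q_p$ of even degree has $q\equiv1\bmod4$ when $p\ge5$. So Proposition 4.1 applies with $R(1)=0$. Hence $\zeta_{\mathcal R,\mathrm{top}}(s)$ has at most a simple pole at zero, with residue $0$. ∎

## 7 Questions

Theorem 6.1 shows that local poles at zero need not survive the limit $q\to1$. Theorem 5.5 therefore does not settle the topological conjecture for Lie algebras with a non-zero proper perfect ideal.

**Question 7.1.** Does Conjecture II hold for all Lie algebras? Does the local pole exist at every prime?

For large $p$, Theorem 5.5 gives $\rho(\mathfrak{gl}_n(\mathfrak O))\equiv2^{n-1}\bmod p$. For $n\le2$ this is an equality.

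**Question 7.2.** Is $\rho(\mathfrak{gl}_n(\mathfrak O))=2^{n-1}$ for every $n$ and almost all $p$?
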